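\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}
\title{On the escape rate of polar codes:\\ A short proof for the erasure channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hassani, Alishahi and Urbanke showed that the escape rates of the
Bhattacharyya process of the binary erasure channel lie between
$\frac{1}{2\ln 2}-1$ and $-0.2669$. We give a short, self-contained proof
of this theorem, including the fact that the rates do not depend on the
intervals used to define them. The lower bound comes from the concavity
of the logarithm and a change of variables, with no ergodic theory. The
upper bound comes from solving a quadratic equation, with no numerical
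optimization.
\end{abstract}

\section{Introduction and main result}
Ar\i kan's polarization transform \cite{Ari09}, applied $n$ times to a
binary erasure channel (BEC), produces $2^n$ sub-channels, each of which
is again a BEC. Let $Z_n$ be the erasure probability, or equivalently the
Bhattacharyya parameter, of a sub-channel drawn uniformly at random. If
the original channel has erasure probability $x$, then $Z_0=x$ and
\begin{equation}\label{process}
Z_{n+1}=\begin{cases}
2Z_n-Z_n^2 & \text{with probability } \frac12,\\
Z_n^2 & \text{with probability } \frac12.
\end{cases}
\end{equation}
We write $\PP^x$ and $\EE^x$ for probability and expectation under this
law. The fraction of sub-channels that remain un-polarized after $n$
steps is $\PP^x(Z_n\in[a,b])$, and its decay limits how fast polar codes
approach capacity.

To measure this decay, Hassani, Alishahi and Urbanke \cite{HAU10}
set\footnote{Throughout, $\log$ is to base $2$, $\ln$ is the natural
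logarithm, and $\log 0=-\infty$.}
$\theta_n^{a,b}(x)=\frac1n\log\PP^x(Z_n\in[a,b])$ and introduced the
upper and lower escape rates
\begin{align*}
\lambda_u(z,a,b,\delta)&=\limsup_{n\to\infty}\ \sup_{x\in[z-\delta,z+\delta]}\theta_n^{a,b}(x),\\
\lambda_l(z,a,b,\delta)&=\liminf_{n\to\infty}\ \sup_{x\in[z-\delta,z+\delta]}\theta_n^{a,b}(x).
\end{align*}
Call $(z,a,b,\delta)$ \emph{admissible} if $\delta>0$,
$[z-\delta,z+\delta]\subset(0,1)$, $0<a<b<1$ and $a\le b^2$. The next two
statements are the main results of \cite{HAU10}. We prove both from
\eqref{process} alone.

\begin{lemma}\label{lem:indep}
Each of $\lambda_u(z,a,b,\delta)$ and $\lambda_l(z,a,b,\delta)$ is
constant on the set of admissible parameters.
\end{lemma}

Denote these constants by $\lambda_u^{\rm BEC}$ and $\lambda_l^{\rm BEC}$.

\begin{theorem}\label{thm:main}
The escape rates satisfy
\[
\frac{1}{2\ln2}-1\le\lambda_l^{\rm BEC}\le\lambda_u^{\rm BEC}\le-0.2669 .
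\]
\end{theorem}

The proof of the lower bound in \cite{HAU10} goes through the inverse of
the process \eqref{process}. It shows that almost every trajectory has a
threshold point, deduces that the inverse process has a unique invariant
measure, and uses the ergodic theorem and Jensen's inequality to estimate
the length of a random preimage of $[a,b]$. A further argument moves the
starting point away from $0$ and $1$. We replace all of this by a
one-step inequality (Lemma~\ref{lem:entropy}), iterated on a single
function. The inequality is an instance of the standard device of
bounding the logarithm of a sum from below by an entropy. Its weights are
the transition probabilities of the time reversal of the inverse process
of \cite{HAU10}, which is why it gives the same constant.

For the upper bound we keep the test function method of Ar\i kan and
Telatar \cite{ArT09}. In \cite{HAU10} it is applied to
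$x^\alpha(1-x)^\beta$, with a numerical optimization over $\alpha$,
$\beta$ and $x$. The choice $\alpha=\beta=\frac23$ is not ours; we recall
it from \cite{HAU14}. What we add is that for this choice the
maximization over $x$ can be done exactly. Our proof of
Lemma~\ref{lem:indep} keeps the idea, from \cite{HAU10}, of adding a
bounded number of steps at either end of a trajectory, but it needs no
threshold points.

Sharper constants have since been obtained by machine computation. Goli,
Hassani and Urbanke \cite{GHU12} bound the decay of $\EE^x[Z_n(1-Z_n)]$
from below using polynomials of high degree and Sturm chains (see also
\cite{HAU14}). Mondelli, Hassani and Urbanke \cite{MHU16} reach the upper
bound $-1/3.639$ with a test function built and verified by computer. Our
aim is only to make Theorem~\ref{thm:main} easy to check by hand.

Section~\ref{sec:prelim} fixes the notation and states three lemmas.
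Section~\ref{sec:main} derives Lemma~\ref{lem:indep} and
Theorem~\ref{thm:main} from them, and Section~\ref{sec:app} proves the
three lemmas.

\section{Definitions, notations and preliminary lemmas}\label{sec:prelim}
\subsection{Counting with the maps $\phi_\omega$}
Let $T_0(x)=2x-x^2$ and $T_1(x)=x^2$. Both are increasing bijections of
$[0,1]$. For a word $\omega\in\{0,1\}^n$ put
$\phi_\omega=T_{\omega_n}\circ\dots\circ T_{\omega_1}$, and say that
$\omega$ \emph{takes} $x$ to $\phi_\omega(x)$. For a function $f$ on
$[0,1]$ let
\[
Sf=f\circ T_0+f\circ T_1 .
\]
Then
\[
S^nf(x)=\sum_{\omega\in\{0,1\}^n}f(\phi_\omega(x))=2^n\,\EE^x[f(Z_n)].
\]
For intervals $I$ and $J$ define
\[
N_n^I=S^n\one_I,\qquad M_n(J,I)=\max_{x\in J}N_n^I(x).
\]
Thus $N_n^I(x)$ counts the words of length $n$ that take $x$ into $I$.
From now on $I=[a,b]$ and $J=[z-\delta,z+\delta]$, with admissible
parameters, so that
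\begin{equation}\label{dictionary}
\sup_{x\in J}\theta_n^{a,b}(x)=\frac1n\log M_n(J,I)-1 .
\end{equation}

\subsection{Properties of the operator $S$ and the counts $M_n$}
The first lemma gives the lower bound.

\begin{lemma}[Growth of the geometric mean]\label{lem:entropy}
If $f$ is a Borel function on $[0,1]$ that lies between two positive
constants, then
\[
\int_0^1\log Sf\,dx\ \ge\ \int_0^1\log f\,dx+\frac{1}{2\ln2}.
\]
\end{lemma}

The second gives the upper bound. Define $\rho>0$ by
\begin{equation}\label{rho}
\rho^3=\frac{4(1+v)^3}{(3+v)^2},\qquad v=\frac{9-\sqrt{65}}{8}.
\end{equation}
Here $v=0.1172177\ldots$ and $\rho^3=0.574036\ldots$, so $\rho<1$.

\begin{lemma}[Decay of a test function]\label{lem:test}
The function $g(x)=(x(1-x))^{2/3}$ satisfies $Sg\le2\rho g$ on $[0,1]$.
\end{lemma}

Iterating gives $\EE^x[g(Z_n)]\le\rho^ng(x)\le\rho^n$. By Markov's
inequality, for every closed interval $K\subset(0,1)$ and every
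$x\in[0,1]$,
\begin{equation}\label{decay}
\PP^x(Z_n\in K)\le\frac{\rho^n}{\min_K g}.
\end{equation}

The third lemma lets us replace both $J$ and $I$ by an interval that
nearly fills $(0,1)$.

\begin{lemma}[Change of intervals]\label{lem:compare}
Let $0<\eta<\delta$ and $K=[\eta,1-\eta]$. There is an integer $m$ such
that, for all $n$,
\[
M_n(K,K)\le(m+1)\,M_{n+2m}(J,I).
\]
\end{lemma}

\section{Proof of the main results}\label{sec:main}
\subsection{Proof of Lemma~\ref{lem:indep}}
Let $J',I'$ come from a second admissible choice of parameters. Take
$\eta<\delta$ so small that $K=[\eta,1-\eta]$ contains $J'$ and $I'$. By
Lemma~\ref{lem:compare},
\[
M_n(J',I')\le M_n(K,K)\le(m+1)\,M_{n+2m}(J,I).
\]
A constant factor and a constant shift of $n$ change neither the
$\limsup$ nor the $\liminf$ of $\frac1n\log M_n$. By \eqref{dictionary},
each rate of $(J',I')$ is therefore at most the corresponding rate of
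$(J,I)$. Exchanging the two pairs gives equality. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:main}}
\subsubsection{Lower bound}
Let $0<\eta<\min\{\delta,\frac18\}$ and $K=[\eta,1-\eta]$. Fix $n$ and
put
\[
f=\one_K+2^{-n},\qquad\text{so that}\qquad S^nf=N_n^K+1 .
\]
We have $\log f\ge0$ on $K$, and $\log f=-n$ on the complement of $K$,
which has measure $2\eta$. Applying Lemma~\ref{lem:entropy} to
$f,Sf,\dots,S^{n-1}f$ gives
\[
\int_0^1\log(N_n^K+1)\,dx\ \ge\ \frac{n}{2\ln2}-2\eta n .
\]
The integrand is at most $\log(M_n(K,K)+1)$ on $K$, and at most $n+1$
elsewhere. Hence
\[
\log(M_n(K,K)+1)\ \ge\ \frac{n}{2\ln2}-2\eta(2n+1).
\]
The right side tends to infinity with $n$, so the added $1$ on the left
does not affect the exponent. Lemma~\ref{lem:compare} and
\eqref{dictionary} now yield
\[
\lambda_l^{\rm BEC}\ \ge\ \frac1{2\ln2}-1-4\eta ,
\]
and we let $\eta\to0$.

\subsubsection{Upper bound}
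The estimate \eqref{decay} with $K=I$ is uniform in $x$, so
$\lambda_u^{\rm BEC}\le\log\rho$. Since
\[
\rho^3<0.57404<0.57407<2^{-0.8007},
\]
we have $\log\rho<-0.2669$. The middle inequality of the theorem holds by
definition. \hfill$\blacksquare$

\section{Appendix}\label{sec:app}
\subsection{Proof of Lemma~\ref{lem:entropy}}
Let $h(x)=-x\log x-(1-x)\log(1-x)$. For $p,q>0$ and $0<x<1$, the
concavity of the logarithm gives
\begin{align*}
\log(p+q)&=\log\Bigl(x\cdot\frac px+(1-x)\cdot\frac{q}{1-x}\Bigr)\\
&\ge x\log p+(1-x)\log q+h(x).
\end{align*}
Take $p=f(T_1(x))$ and $q=f(T_0(x))$, and integrate over $x$. Since
$x=\frac12T_1'(x)$ and $1-x=\frac12T_0'(x)$, each of the first two terms
integrates to $\frac12\int_0^1\log f\,dx$. The third integrates to
$\frac1{2\ln2}$, because $\int_0^1x\ln x\,dx=-\frac14$.
\hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lem:test}}
Write $x=\frac12+y$ with $|y|\le\frac12$, and put
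\begin{align*}
A&=x(1+x)=(1+y)^2-\tfrac14,\\
B&=(1-x)(2-x)=(1-y)^2-\tfrac14 .
\end{align*}
Then $g(T_1(x))=A^{2/3}g(x)$ and $g(T_0(x))=B^{2/3}g(x)$. So it suffices
to show that $r(y)=\frac12(A^{2/3}+B^{2/3})$ is at most $\rho$.

At $y=\pm\frac12$ we have $r^3=\frac12$, and at $y=0$ we have
$r^3=\frac9{16}$. Both values are below $\rho^3$. It remains to consider
the critical points with $0<|y|<\frac12$. The equation $r'(y)=0$ reads
$(1+y)A^{-1/3}=(1-y)B^{-1/3}$, so at such a point
\[
A=\kappa(1+y)^3,\qquad B=\kappa(1-y)^3
\]
for some $\kappa>0$. Let $t=y^2$. Subtracting and adding these two
equations gives
\[
4y=2\kappa y(3+t),\qquad \tfrac32+2t=\kappa(2+6t).
\]
The first says that $\kappa=2/(3+t)$, and the second then becomes
$4t^2-9t+1=0$. The only root below $\frac14$ is $t=v$. Therefore
$r=\kappa^{2/3}(1+v)$, which equals $\rho$ by \eqref{rho}.
\hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lem:compare}}
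We need two facts.

\emph{(a) For every sufficiently large $k$, some word $\omega$ of length
$k$ satisfies $\phi_\omega(J)\supseteq K$.}

Write $J=[c,d]$. Since $T_0(x)+T_1(x)=2x$, the length of $\phi_\omega(J)$
has average $d-c=2\delta$ over $\omega\in\{0,1\}^k$. If $\phi_\omega(J)$
does not contain $K$, then either one of its endpoints lies in $K$, or it
is disjoint from $K$ and has length at most $\eta$. So if no word of
length $k$ works, then
\[
2\delta\le\eta+\PP^c(Z_k\in K)+\PP^d(Z_k\in K).
\]
By \eqref{decay} and $\eta<\delta$, this fails for all large $k$.

\emph{(b) Every $y\in K$ is taken into $I$ by a word whose length is
bounded independently of $y$.}

Choose $i$ with $T_0^i(\eta)\ge a$, and then $l$ with
$T_1^l(T_0^i(1-\eta))\le b$. Starting from $y\in K$, apply $T_0$ exactly
$i$ times, which gives a value that is at least $a$. Then keep squaring
as long as the value exceeds $b$. This takes at most $l$ steps. The
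square of a number above $b$ is above $b^2\ge a$, so the final value lies
in $[a,b]$.

Now choose $m\ge i+l$ such that (a) holds for all $k\ge m$, and let
$x\in K$. By (b), each word of length $n$ that takes $x$ into $K$ is the
beginning of a word of length at most $n+m$ that takes $x$ into $I$.
Distinct words of length $n$ have distinct extensions, so
\[
N_n^K(x)\le\sum_{j=0}^mN_{n+j}^I(x).
\]
For each $j$ in this sum, (a) gives a word of length $2m-j$ that takes
some $x'\in J$ to $x$. Placing this word in front of the words counted by
$N_{n+j}^I(x)$ shows that
\[
N_{n+j}^I(x)\le N_{n+2m}^I(x')\le M_{n+2m}(J,I).
\]
Summing over $j$ and maximizing over $x\in K$ completes the proof.
\hfill$\blacksquare$

\end{document}
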